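\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[BV threefolds and Milnor fibres]{Borcea--Voisin threefolds, Milnor fibres and the transposition rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\tSL}{\widetilde{\SL}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artebani, Boissi\`ere and Sarti that Borcea--Voisin mirror pairs defined by invertible potentials are birational to Berglund--H\"ubsch--Chiodo--Ruan mirror pairs. The two constructions compactify the same finite quotient of a product of Milnor fibres. The argument needs no coprimality condition on the weights.
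\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E$ and a K3 surface $S$, each with an involution changing the sign of the volume form, determine a Calabi--Yau threefold $Z_{E,S}$: one divides $E\times S$ by the product involution and resolves the singularities. Borcea~\cite{borcea} and Voisin~\cite{voisin} found that replacing $S$ by a lattice mirror produces a mirror of $Z_{E,S}$.

For hypersurfaces in weighted projective spaces with as many monomials as variables there is another recipe, which consists in transposing the matrix of exponents. It is due to Berglund--H\"ubsch~\cite{bh}. Krawitz~\cite{krawitz} gave the companion rule for groups of symmetries, and Chiodo--Ruan~\cite{cr} proved that the resulting orbifolds have mirror Hodge diamonds. We refer to them as BHCR mirror pairs.

Artebani, Boissi\`ere and Sarti compared the two recipes when $E$ and $S$ have equations $x_0^2+f(x)=0$ and $y_0^2+g(y)=0$ of this kind. They showed in \cite[Theorem~4.10]{ABS}, under two coprimality conditions on the weights, that the Borcea--Voisin pair is birational to a BHCR pair with potential $f(x)-g(y)$. Their proof rests on the twist map, a rational map between weighted projective spaces going back to \cite{SK,borcea,HS}, whose definition involves a B\'ezout relation between the weights (see~\cite[\S 3]{GKY}). To transpose the groups, they compute the transposed weights and split the symmetry group of $f-g$ as a product. The splitting comes from an exact sequence and a count of orders based on a formula of~\cite{ABSK3}.

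The purpose of this note is to give a proof that avoids these steps. Setting $x_0=y_0=1$ in the equations of $E\times S$, or setting $f=-1$ in the equation $f=g$, one finds the same affine variety
\[
\{f=-1\}\times\{g=-1\}.
\]
The two threefolds arise from it, birationally, by taking the same two finite quotients in opposite orders (see Section~\ref{ss:affine}). The transposition of the groups reduces to the fact that a certain determinant has square one (see Section~\ref{ss:groups}). Together these give Theorem~\ref{th:main}. The proof uses only the definitions. Coprimality appears just once, in Lemma~\ref{lem:coprime}, where we check that our group is the one in the statement of~\cite{ABS}.

The closest later work is that of Francis--Priddis--Schaug~\cite{FPS}. They extend the twist map to weights that are not coprime, and obtain isomorphisms of Landau--Ginzburg state spaces and of orbifold cohomology in any dimension. The group $\Gamma$ below is their twisted group, and its compatibility with transposition is already used there. Thus neither this group nor the idea of dropping coprimality is new; our contribution is the proof. Other comparisons, at the level of Hodge numbers, are given by Chiodo--Kalashnikov--Veniani~\cite{CKV} and, for Fermat polynomials, by Aleshin--Belavin--Koshevoy~\cite{ABK}. Studying a sum of weighted homogeneous polynomials through the Milnor fibres of the summands is a classical idea in singularity theory (see~\cite{oka}).

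\section{Preliminaries}

\subsection{The transposition rule}

By a \emph{potential} we mean a complex polynomial
\[
W=\sum_{i=1}^n\pm\prod_{k=1}^n x_k^{a_{ik}}
\]
with no critical point outside the origin, whose matrix $A=(a_{ik})$ is invertible over $\IQ$ and whose \emph{charges} $q:=A^{-1}\one$ are positive. Here $\one=(1,\dots,1)^\top$. The signs are immaterial, since they can be removed by rescaling the variables. Write $q=w/d$ with $w$ a primitive vector of positive integers. Then $W$ defines a hypersurface $X_W\subset\IP(w)$ of degree $d$. For $n\geq 3$ it is irreducible, because the common zeros of two factors of $W$ would form a positive-dimensional set of critical points.

For $a\in\IQ^n$ let $\ee(a)$ be the diagonal matrix with entries $\exp(2\pi\ii a_k)$. The diagonal symmetries of $W$ form the finite group $\Aut(W)=\{\ee(a)\mid Aa\in\IZ^n\}$, and $\SL(W)$ is its subgroup of elements of determinant one. The symmetry $j_W:=\ee(q)$ has order $d$ and acts trivially on $\IP(w)$.

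Let $W^\top$ be the polynomial with matrix $A^\top$. It is part of the BHCR setting that $W^\top$ is also a potential; for the polynomials considered below this is automatic by~\cite{KS}. There is a bimultiplicative pairing
\[
B\colon\Aut(W^\top)\times\Aut(W)\to\IC^*,\qquad B(\ee(b),\ee(a)):=\exp(2\pi\ii\, b^\top Aa).
\]
The equation $Aq=\one$ and its analogue for $W^\top$ give
\begin{equation}\label{eq:det}
B(\alpha',j_W)=\det\alpha',\qquad B(j_{W^\top},\alpha)=\det\alpha.
\end{equation}

We call $W$ \emph{Calabi--Yau} if the sum $\one^\top A^{-1}\one$ of its charges is $1$, a condition that is stable under transposition. We then put $\tSL(W):=\SL(W)/\langle j_W\rangle$ and denote classes by square brackets. By~\eqref{eq:det}, the pairing descends to $\tSL(W^\top)\times\tSL(W)$. The \emph{transpose} of a subgroup $G\subset\tSL(W)$ is
\[
G^\top:=\{\gamma\in\tSL(W^\top)\mid B(\gamma,G)=1\},
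\]
and $(X_W/G,\,X_{W^\top}/G^\top)$ is the BHCR pair of $(W,G)$.

\subsection{Borcea--Voisin pairs}\label{ss:BV}

Fix two Calabi--Yau potentials
\[
W_E=x_0^2+f(x_1,x_2),\qquad W_S=y_0^2+g(y_1,y_2,y_3)
\]
and two subgroups $G_E\subset\tSL(W_E)$ and $G_S\subset\tSL(W_S)$. The potentials define an elliptic curve $E\subset\IP(u_0,u)$ of degree $2u_0$ and a possibly singular K3 surface $S\subset\IP(v_0,v)$ of degree $2v_0$. These carry involutions $\sigma_E\colon x_0\mapsto-x_0$ and $\sigma_S\colon y_0\mapsto -y_0$, which commute with the groups. Since $x_0$ and $y_0$ have charge $1/2$, the charges of each of the potentials $f$ and $g$ add up to $1/2$. Therefore
\begin{equation}\label{eq:j}
j_{W_E}=(-1,j_f),\qquad j_{W_S}=(-1,j_g),\qquad \det j_f=\det j_g=-1.
\end{equation}

Let $S_{G_S}$ be the minimal resolution of $S/G_S$. The Borcea--Voisin threefold $Z_{E/G_E,S_{G_S}}$ is a crepant resolution of the quotient of $E/G_E\times S_{G_S}$ by the induced involution. By construction it is birational to
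\[
Y:=(E/G_E\times S/G_S)/\langle\sigma_E\times\sigma_S\rangle.
\]

The transposed potentials $x_0^2+f^\top$ and $y_0^2+g^\top$ have the same shape and define $E^\top\subset\IP(u_0^\top,u^\top)$ and $S^\top\subset\IP(v_0^\top,v^\top)$. With the groups $G_E^\top$ and $G_S^\top$ they give a second threefold $Z_{E^\top/G_E^\top,S^\top_{G_S^\top}}$. It is a Borcea--Voisin mirror of the first, because the two K3 surfaces lie in lattice mirror families \cite[Theorem~1.1]{ABSK3}. This fact explains the interest of Theorem~\ref{th:main} but is not used to prove it.

\section{BHCR models of Borcea--Voisin threefolds}

\subsection{A common affine model}\label{ss:affine}

The polynomial
\[
W_{E,S}:=f(x_1,x_2)-g(y_1,y_2,y_3)
\]
has a block diagonal matrix, so its charges are those of $f$ followed by those of $g$. Hence it is a Calabi--Yau potential with weights proportional to $(v_0u,u_0v)$, and
\[
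j:=j_{W_{E,S}}=(j_f,j_g),\qquad W_{E,S}^\top=f^\top-g^\top=W_{E^\top,S^\top}.
\]

The first entry of a symmetry of $W_E$ is $\pm1$, and multiplication by $j_{W_E}=(-1,j_f)$ changes its sign. So the homomorphism
\[
\pi_E\colon\SL(f)\to\tSL(W_E),\qquad\alpha\mapsto[1,\alpha],
\]
is surjective with kernel $\langle j_f^2\rangle$. Put $H_E:=\pi_E^{-1}(G_E)$, define $\pi_S$ and $H_S$ in the same way, and set
\begin{equation}\label{eq:G}
G_{E,S}:=\{[\alpha,\beta]\mid\alpha\in H_E,\ \beta\in H_S\}\subset\tSL(W_{E,S}).
\end{equation}

We need the standard description of the affine charts of a weighted projective variety (compare~\cite[2.2.5]{EGA}).

\begin{lemma}\label{lem:chart}
Let $V\subset\IP(w)$ be a closed subvariety with affine cone $C$, and let $p$ be a weighted homogeneous polynomial of degree $m>0$. The projection from $C\cap\{p=1\}$ to $V$ induces an isomorphism
\[
(C\cap\{p=1\})/\langle\ee(w/m)\rangle\cong V\cap\{p\neq0\}.
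\]
\end{lemma}

\begin{proof}
Let $R$ be the graded coordinate ring of $C$. The invariants of $\ee(w/m)$ form the subring $R'=\bigoplus_k R_{km}$, so by averaging the left side has coordinate ring $R'/(p-1)R'$. The coordinate ring of the right side consists of the fractions $r/p^k$ with $r\in R_{km}$. The assignments $r/p^k\mapsto r$ and $r\mapsto r/p^k$ define mutually inverse homomorphisms between these rings.
\end{proof}

Consider the Milnor fibres $M_f:=\{f=-1\}\subset\IC^2$ and $M_g:=\{g=-1\}\subset\IC^3$. Let $\Gamma\subset\SL(W_{E,S})$ be the abelian group generated by $H_E\times H_S$ and $j$.

\begin{prop}\label{prop:open}
Both $X_{W_{E,S}}/G_{E,S}$ and $Y$ contain $(M_f\times M_g)/\Gamma$ as a dense open subset.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:chart} to $X_{W_{E,S}}$ with $p=-f$. The slice $\{f=g,\ p=1\}$ is $M_f\times M_g$, and $\ee(w/m)=j$ because $f$ has the degree of $W_{E,S}$. The projection is equivariant for $H_E\times H_S$, which acts on $X_{W_{E,S}}$ through $G_{E,S}$. So the open subset $\{f\neq0\}$ of $X_{W_{E,S}}/G_{E,S}$ is
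\[
\big((M_f\times M_g)/\langle j\rangle\big)\big/(H_E\times H_S)=(M_f\times M_g)/\Gamma.
\]

Now apply the lemma to $E$ with $p=x_0$. The slice is $\{1\}\times M_f$, and $\ee(w/m)=(1,j_f^2)$ because $x_0$ has half the degree of $W_E$. Since $H_E/\langle j_f^2\rangle=G_E$, the map $x\mapsto(1:x)$ identifies $M_f/H_E$ with the open subset $\{x_0\neq0\}$ of $E/G_E$. In this chart $\sigma_E$ is induced by $j_f$: as $(-1,j_f)$ acts trivially on $E$, we have
\[
\sigma_E(1:x)=(-1:x)=(1:j_fx).
\]
The same holds for $S$. So the open subset $\{x_0y_0\neq0\}$ of $Y$ is
\[
(M_f/H_E\times M_g/H_S)/\langle j\rangle=(M_f\times M_g)/\Gamma.
\]
Both open subsets are nonempty, hence dense by irreducibility.
\end{proof}

\subsection{The transposed groups}\label{ss:groups}

Let $G_{E^\top,S^\top}\subset\tSL(W_{E,S}^\top)$ be the group that~\eqref{eq:G} associates with $G_E^\top$ and $G_S^\top$.

\begin{lemma}\label{lem:transpose}
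We have $G_{E,S}^\top=G_{E^\top,S^\top}$.
\end{lemma}

\begin{proof}
All matrices of exponents are block diagonal, so $B$ is computed block by block. Thus a class $[\alpha',\beta']\in\tSL(W_{E,S}^\top)$ lies in $G_{E,S}^\top$ if and only if one, and then each, of its representatives satisfies
\begin{equation}\label{eq:orth}
B(\alpha',H_E)=1\quad\text{and}\quad B(\beta',H_S)=1.
\end{equation}
When $\det\alpha'=\det\beta'=1$, condition~\eqref{eq:orth} says precisely that $[1,\alpha']\in G_E^\top$ and $[1,\beta']\in G_S^\top$. Hence $G_{E^\top,S^\top}$ consists of those classes of $G_{E,S}^\top$ that have a representative with $\det\alpha'=\det\beta'=1$.

Every class $[\alpha',\beta']\in G_{E,S}^\top$ has such a representative. Indeed $j_f^2\in H_E$, so \eqref{eq:det} and \eqref{eq:orth} give
\[
(\det\alpha')^2=B(\alpha',j_f^2)=1.
\]
As $\det\alpha'\det\beta'=1$, the two determinants are both $1$ or both $-1$. In the second case multiply by $(j_{f^\top},j_{g^\top})$, which preserves the class and changes both signs, by~\eqref{eq:j} for the transposed potentials.
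\end{proof}

In \cite{ABS} the group acting on $X_{W_{E,S}}$ is defined, for coprime weights, as the preimage of $G_E\times G_S$ under a map $\tilde\theta$ given by the formula below (see \cite[Remark~4.8]{ABS}). The next lemma serves only to match that definition with~\eqref{eq:G}.

\begin{lemma}\label{lem:coprime}
Suppose that $\gcd(u_0,v_0)=\gcd(u_0^\top,v_0^\top)=1$. Then the formula
\[
\tilde\theta[\alpha,\beta]=([1,\alpha],[1,\beta]),\qquad\alpha\in\SL(f),\ \beta\in\SL(g),
\]
defines an isomorphism $\tilde\theta\colon\tSL(W_{E,S})\to\tSL(W_E)\times\tSL(W_S)$, and we have $G_{E,S}=\tilde\theta^{-1}(G_E\times G_S)$.
\end{lemma}

\begin{proof}
Both claims follow once we know that the natural map $\SL(f)\times\SL(g)\to\tSL(W_{E,S})$ is onto and has the same kernel as $\pi_E\times\pi_S$. By~\eqref{eq:j} its kernel is generated by $(j_f^2,j_g^2)$. This group equals $\langle j_f^2\rangle\times\langle j_g^2\rangle$, since the orders of the factors divide the coprime integers $u_0$ and $v_0$. Next let $(\alpha,\beta)\in\SL(W_{E,S})$. The order of $\det\alpha=B(j_{f^\top},\alpha)$ divides $2u_0^\top$, and likewise the order of its inverse $\det\beta$ divides $2v_0^\top$. Hence $\det\alpha=\det\beta=\pm1$, and either $(\alpha,\beta)$ or $j\cdot(\alpha,\beta)$ lies in $\SL(f)\times\SL(g)$.
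\end{proof}

\subsection{The main theorem}

We keep the data $W_E$, $W_S$, $G_E$, $G_S$ of Section~\ref{ss:BV}, with no further condition on the weights, and define $G_{E,S}$ by~\eqref{eq:G}. By Lemma~\ref{lem:coprime}, the case $\gcd(u_0,v_0)=\gcd(u_0^\top,v_0^\top)=1$ of the following statement is \cite[Theorem~4.10]{ABS}.

\begin{theorem}\label{th:main}
There are birational equivalences
\[
Z_{E/G_E,S_{G_S}}\ \sim\ X_{W_{E,S}}/G_{E,S}
\qquad\text{and}\qquad
Z_{E^\top/G_E^\top,S^\top_{G_S^\top}}\ \sim\ X_{W_{E,S}^\top}/G_{E,S}^\top.
\]
\end{theorem}

\begin{proof}
Since $Z_{E/G_E,S_{G_S}}$ is birational to $Y$, Proposition~\ref{prop:open} gives the first equivalence. Applied to the transposed data, it shows that $Z_{E^\top/G_E^\top,S^\top_{G_S^\top}}$ is birational to $X_{W_{E^\top,S^\top}}/G_{E^\top,S^\top}$. This quotient is $X_{W_{E,S}^\top}/G_{E,S}^\top$ by Lemma~\ref{lem:transpose}.
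\end{proof}

\begin{example}
Let $G_E$ and $G_S$ be trivial, and take
\begin{align*}
E&=\{x_0^2+x_1^3+x_2^6=0\}\subset\IP(3,2,1),\\
S&=\{y_0^2+y_1^3+y_2^{12}+y_3^{12}=0\}\subset\IP(6,4,1,1),
\end{align*}
so that $\gcd(u_0,v_0)=3$. Then $H_E=\langle j_f^2\rangle$ and $H_S=\langle j_g^2\rangle$. The group $G_{E,S}$ has order three and is generated by $[j_f^2,\id]=[\zeta^2,\zeta,1,1,1]$, where $\zeta=\exp(2\pi\ii/3)$. The Borcea--Voisin threefold is birational to the quotient by this group of
\[
X=\{x_1^3+x_2^6=y_1^3+y_2^{12}+y_3^{12}\}\subset\IP(4,2,4,1,1).
\]
Here $W_{E,S}^\top=W_{E,S}$, and the Borcea--Voisin mirror is birational to the quotient of $X$ by $G_{E,S}^\top=\{[\alpha',\beta']\in\tSL(W_{E,S})\mid\det\alpha'=\pm1\}$.
\end{example}

\begin{remark}
The birational map of Proposition~\ref{prop:open} is
\[
\big((1:x),(1:y)\big)\longmapsto(x:y).
\]
For coprime weights it agrees with the one used in~\cite{ABS}, as one sees by setting $x_0=y_0=1$ in the formula for the twist map. The proofs of Proposition~\ref{prop:open} and Lemma~\ref{lem:transpose} are unchanged if $f$ and $g$ each have any number $\geq 2$ of variables.
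\end{remark}

\section{The families covered by the theorem}

Families of K3 surfaces with a non-symplectic involution are indexed by Nikulin's invariants $(r,a,\delta)$. According to \cite[\S 5]{ABS}, among the families having a lattice mirror there are $29$ that contain a surface of the form $S_{G_S}$, and the coprimality conditions can be met for $25$ of them. The remaining triples are
\[
(2,0,0),\quad(18,0,0),\quad(4,4,1),\quad(16,4,1),
\]
where $v_0$ is always a multiple of $6$, whereas $u_0\in\{2,3\}$. Theorem~\ref{th:main} applies to all $29$ families, with any choice of $W_E$.

\end{document}
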